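\documentclass[12pt,a4paper]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{thm}{Theorem}
\newtheorem{cor}{Corollary}
\newtheorem{lem}{Lemma}
\newtheorem{prop}{Proposition}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\C}{\mathbb C}
\newcommand{\eps}{\varepsilon}
\newcommand{\cM}{\mathcal M}
\newcommand{\cL}{\mathcal L}
\newcommand{\cT}{\mathcal T}
\DeclareMathOperator{\Real}{Re}
\DeclareMathOperator{\sech}{sech}

\begin{document}

\title[Period-doubling cascades and solitons]{Global period-doubling cascades and solitons for the Lugiato-Lefever equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For strong forcing we determine the global course of the soliton branches of the Lugiato-Lefever equation, uniformly for small anomalous dispersion. The primary branch of mode $k$ is an analytic arc through the $k$-soliton combs, and below an explicit, sharp threshold it ends in a period-doubling bifurcation on the primary branch of mode $2k$. This proves the numerically observed cascade $1\to2\to4\to\cdots$ which connects the single soliton to the Turing rolls.
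\end{abstract}

\maketitle

\section{Introduction}

Our goal is to follow bifurcation branches of the stationary Lugiato-Lefever equation
\begin{equation}\label{LL}
 da''+(i-\zeta)a+|a|^2a-if=0,\qquad a:\R\to\C\ \text{ $2\pi$-periodic},
\end{equation}
from one end to the other. This equation \cite{LL} is the standard model for frequency combs in a ring resonator. The dispersion $d>0$ and the forcing $f>0$ are fixed, and the detuning $\zeta$ is the bifurcation parameter. Mandel and Reichel \cite{MR} proved that bounded continua of even solutions bifurcate from the curve of constant solutions at points labelled by a mode $k\in\N$. Mandel \cite{Ma} gave a degree-theoretic criterion for secondary bifurcation from such continua and checked it in four cases for $f=1.6$, $d=0.1$. These methods do not control the shape of the solutions far from the constants, and they do not locate the secondary bifurcations.

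\medskip

Numerical continuation suggests a much more precise picture. First, the branch of mode $k$ should carry the combs with $k$ solitons. This is formulated as a rule of thumb in \cite{MR}. In particular, the single soliton is found on the branch issuing from the last bifurcation point, see \cite{GTM,BPR}. Second, the branch of mode $k$ should terminate on the branch of mode $2k$, that one on the branch of mode $4k$, and so on. With $f$ as the parameter, such cascades were computed by Parra-Rivas, Gomila, Gelens and Knobloch \cite{PR1,PR2}; for solitons the resulting diagram is known as foliated snaking.

The rigorous results on profiles concern two separate regimes. Small solutions near the constants were constructed in \cite{MOT,Go,DH}. Solutions near those of the nonlinear Schr\"odinger equation were obtained in \cite{GR,HSS,Be}, and Bengel and de Rijk \cite{BdR} proved the existence of stable periodic soliton combs. To our knowledge it has not been shown that any of these combs is connected to a constant solution, or that a primary branch ends in a period-doubling.

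\medskip

We prove both predictions for all sufficiently large $f$ and all $d,k$ with $dk^2=O(f^{2/3})$, see Theorem~\ref{main}. The branch of mode $k$ is an analytic arc. It leaves the constants, turns into a comb of $k$ solitons, has a turning point at $\zeta=\pi^2f^2/8+O(1)$, and returns to $\zeta=O(f^{2/3})$. What happens next is decided by an explicit number $\mu(f)\sim3\cdot2^{-1/3}f^{2/3}$. If $dk^2\ge\mu(f)$, the branch ends at a constant solution. If $dk^2<\mu(f)$, a new pulse grows in each gap, and the branch runs out to $\zeta=\pi^2f^2/8+O(1)$ once more. There it ends in a pitchfork bifurcation on the branch of mode $2k$. Hence the cascade starting at $k=1$ has $\frac13\log_2f-\frac12\log_2d+O(1)$ steps. The lower bound on $f$ is independent of $d$ and $k$, but it is not explicit, so we make no claim for the value $f=1.6$.

For $\zeta\gg f^{2/3}$ we use a Lyapunov-Schmidt reduction around the Schr\"odinger soliton. The resulting phase condition and the number $\pi^2f^2/8$ are well known \cite{TMOP,BS,GR}. The main difficulty is the range $\zeta=O(f^{2/3})$. Here \eqref{LL} is close to the undamped equation, whose solitons were studied by Barashenkov and Smirnov \cite{BS}. However, the rescaled period is unbounded and the branch passes the fold of the constant solutions, so the implicit function theorem does not apply uniformly. We show instead that $a'$ is trapped in a narrow cone. This replaces the nodal properties that separate the branches of scalar equations in Rabinowitz' theory \cite{Ra}. It rests on a nondegeneracy property of all real solutions of the undamped equation, including the sign-changing ones.

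\medskip

Section~\ref{s:result} contains the precise statements. In Section~\ref{s:undamped} we collect what we need about the undamped equation. Sections~\ref{s:real} and~\ref{s:sol} treat the two ranges of $\zeta$, and in Section~\ref{s:proof} the pieces are joined. Two proofs are deferred to Appendices A and B.

\section{Primary branches and period-doubling cascades}\label{s:result}

\subsection*{The functional analytical setting}
Let $X_k$ be the space of even, $2\pi/k$-periodic functions in $C^2(\R;\C)$. Let $\Sigma_k\subset X_k\times\R$ be the set of solutions $(a,\zeta)$ of \eqref{LL} with minimal period $2\pi/k$. The shift $\tau_k a=a(\cdot+\pi/k)$ maps solutions to solutions, and its fixed point space in $X_k$ is $X_{2k}$.

\subsection*{The trivial solution family}
With $R=|a|^2\in(0,f^2]$, the constant solutions form a curve $\cT=\cT^+\cup\cT^-$, where $\zeta=R\mp\sqrt{f^2/R-1}$ on $\cT^\pm$. The linearization has a kernel element of mode $k$ if and only if $R\ge1$ and $dk^2$ is one of the numbers $2R-\zeta\pm\sqrt{R^2-1}$, cf.~\cite{MR}. On $\cT^\pm$ the larger of them is
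$$
 \Lambda^\pm(R)=R+\sqrt{R^2-1}\pm\sqrt{f^2/R-1}.
$$
The function $\Lambda^-$ is strictly increasing. For $f>\sqrt2$ and $dk^2<f^2$ there is thus exactly one point $b_k\in\cT^-$ with $\Lambda^-=dk^2$. If $\cT$ is traversed from $\zeta=-\infty$ to $\zeta=+\infty$, no bifurcation point comes after $b_1$. Our threshold is
\begin{equation}\label{mu}
 \mu(f):=\min_{1\le R\le f^2}\Lambda^+(R)=\big(3\cdot2^{-1/3}+o(1)\big)f^{2/3}\qquad(f\to\infty).
\end{equation}
The asymptotics hold because $f^{-2/3}\Lambda^+(f^{2/3}\rho)\to2\rho+\rho^{-1/2}$, and this function has its only minimum at $\rho=4^{-2/3}$.

\subsection*{The main result}

\begin{thm}\label{main}
Let $M\ge10$. There are $f_0,Z,r,C>0$ such that the following holds whenever $f\ge f_0$, $d>0$, $k\in\N$ and $dk^2\le Mf^{2/3}$. The set $\Sigma_k$ has a connected component $\Gamma_k$ which is an embedded real-analytic open arc with these properties.
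\begin{itemize}
\item[(i)] One end of $\Gamma_k$ is $b_k$. Near $b_k$, the nonconstant solutions in $X_k\times\R$ are precisely those on $\Gamma_k\cup\tau_k\Gamma_k$.
\item[(ii)] $\Gamma_k$ contains a subarc $B_k$ which begins and ends at $\zeta=Zf^{2/3}$ and has exactly one turning point. There $|\zeta-\pi^2f^2/8|\le C$. For each $(a,\zeta)\in B_k$ there is $\theta\in\R$ with
\begin{equation}\label{profile}
 \max_{|x|\le\pi/k}\Big|a(x)-i\sqrt{2\zeta}\,e^{i\theta}\sech\big(\sqrt{\zeta/d}\,x\big)\Big|\le\frac{Cf}{\zeta},\quad
 \Big|\sin\theta+\frac{\sqrt{8\zeta}}{\pi f}\Big|\le\frac{Cf}{\zeta^{3/2}}.
\end{equation}
Conversely, a solution in $X_k\times[Zf^{2/3},4f^2]$ lies on $B_k$ if the maximum in \eqref{profile} is at most $r\sqrt\zeta$ for some $\theta$.
\item[(iii)] If $dk^2\ge\mu(f)$, the other end of $\Gamma_k$ is a constant solution on $\cT^+$.
\item[(iv)] If $dk^2<\mu(f)$, the other end of $\Gamma_k$ is a point $w_k\in B_{2k}\subset\Gamma_{2k}$ with $|\zeta-\pi^2f^2/8|\le C$. Near $w_k$ the solutions in $X_k\times\R$ form two analytic curves which cross transversally, namely $\Gamma_{2k}$ and $\Gamma_k\cup\{w_k\}\cup\tau_k\Gamma_k$. On the second one, $\zeta$ has a nondegenerate maximum at $w_k$.
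\end{itemize}
\end{thm}

Notice that $4\mu(f)<10f^{2/3}$ for large $f$, so $\Gamma_{2k}$ is defined in (iv). Iterating (iv) and then applying (iii) gives the cascade.

\begin{cor}\label{cascade}
Let $f\ge f_0$, $dk^2<\mu(f)$ and $n=\big\lceil\frac12\log_2\frac{\mu(f)}{dk^2}\big\rceil$. For $j=0,\ldots,n-1$ the primary branch $\Gamma_{2^jk}$ ends in a period-doubling bifurcation on $\Gamma_{2^{j+1}k}$, while $\Gamma_{2^nk}$ joins $\cT^-$ to $\cT^+$. In particular, the combs with $k,2k,\ldots,2^nk$ solitons lie in one path-connected set of solutions.
\end{cor}

The converse statement in (ii) identifies known solutions. The asymptotically orbitally stable combs of \cite[Theorem~1]{BdR} with $N=1$ are even and $O(\eps)$-close to a soliton, where $\eps$ is the damping parameter of that paper. Rescale them to period $2\pi$ as in \cite[Remark~1]{BdR}. For small $\eps$ and large period they satisfy the assumptions in (ii), so they lie on the branch $\Gamma_1$ issuing from the last bifurcation point.

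\subsection*{Rescaling}
Put
$$
 a(x)=if^{1/3}u\big(f^{1/3}d^{-1/2}x\big),\qquad \zeta=f^{2/3}z,\qquad \eps=f^{-2/3},\qquad \kappa^2=\eps dk^2,\qquad L=\frac\pi\kappa .
$$
Then solutions in $X_k\times\R$ correspond to solutions of
\begin{equation}\label{eq}
 F(u,z):=u''+(i\eps-z)u+|u|^2u-1=0\ \text{ on }[0,L],\qquad u'(0)=u'(L)=0,
\end{equation}
and $\tau_k$ becomes the reflection $\tau u=u(L-\cdot)$. From now on $L\ge L_0:=\pi/\sqrt M$. No constant below depends on $L$. We write $u=u_1+iu_2$ and
$$
 c(u)=\tfrac12\big(u_1(0)+u_1(L)\big),\qquad A(u)=\tfrac12\big(u_1(0)-u_1(L)\big).
$$

\section{On the undamped equation}\label{s:undamped}

For $\eps=0$ the real solutions of \eqref{eq} satisfy
\begin{equation}\label{real}
 U''-zU+U^3=1.
\end{equation}

\begin{lem}\label{period}
Let $U$ be a nonconstant, nonincreasing Neumann solution of \eqref{real} on $[0,L]$, and let $c=c(U)$, $A=A(U)$.
\begin{itemize}
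\item[(a)] We have $c\neq0$ and $\kappa^2\le2c^2+1/c-A^2/4$.
\item[(b)] No nontrivial Neumann solution of $\psi''=(z-3U^2)\psi$ satisfies $\int_0^LU\psi=0$.
\end{itemize}
\end{lem}

\begin{proof}
We have $U'^2=Q(U)$, where $Q(U)=-\frac12U^4+zU^2+2U+Q(0)$ has the simple zeros $c\pm A$ and is positive between them. Comparing coefficients gives $c\ne0$, $z=c^2+A^2-1/c$ and
$$
 Q(U)=\tfrac12\big(A^2-(U-c)^2\big)\big((U+c)^2+2/c-A^2\big).
$$
With $D=4c^2+2/c$ and $U=c+A\cos t$ we obtain $L=T(c,A)$, where
$$
 T(c,A)=\sqrt2\int_0^\pi\big(D+4cA\cos t-A^2\sin^2t\big)^{-1/2}\,dt .
$$
Jensen's inequality yields $L\ge\sqrt2\,\pi(D-A^2/2)^{-1/2}$, which is (a). The classical substitution $\tan\frac t2=\big(\frac{D+4cA}{D-4cA}\big)^{1/4}\xi$ gives
$$
 T(c,A)=2\sqrt2\int_0^\infty\Big(\sqrt{D^2-16c^2A^2}\,(1+\xi^4)+2(D-2A^2)\xi^2\Big)^{-1/2}d\xi ,
$$
so $\partial_AT>0$. Now vary $A$ with $c$ fixed, and let $y$ be the $A$-derivative of the solution of \eqref{real} with $U(0)=c+A$, $U'(0)=0$, $z=c^2+A^2-1/c$. Then
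$$
 y''-(z-3U^2)y=2AU,\qquad y'(0)=0,\qquad y'(L)=-U''(L)\,\partial_AT\ne0 .
$$
Green's formula gives $\psi(L)y'(L)=2A\int_0^LU\psi$. If this vanishes, then $\psi(L)=\psi'(L)=0$ and hence $\psi=0$.
\end{proof}

The next lemma excludes bifurcation into the imaginary direction. It is proved in Appendix~A.

\begin{lem}\label{nondeg}
Let $U$ be a nonconstant monotone Neumann solution of \eqref{real}, either on $[0,L]$, or on $[0,\infty)$ with $U(x)\to e$ as $x\to\infty$ and $z>e^2$. Then $\varphi''=(z-U^2)\varphi$ has no nontrivial bounded Neumann solution.
\end{lem}

\section{Almost real solutions}\label{s:real}

Let $(u,z)$ solve \eqref{eq}, and put $p=u'=p_1+ip_2$ and $q=-p_1$. Then
\begin{equation}\label{lin}
\begin{aligned}
 p_1''&=(z-3u_1^2-u_2^2)p_1+(\eps-2u_1u_2)p_2,\\
 p_2''&=(z-u_1^2-3u_2^2)p_2-(\eps+2u_1u_2)p_1 .
\end{aligned}
\end{equation}
For $0\le\eps\le1$ and $0<\eta\le1$ let $\cM_\eta(\eps,L)$ be the set of nonconstant solutions with
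$$
 |u_2|\le\eta\quad\text{and}\quad|p_2|\le\eta q\qquad\text{on }[0,L].
$$
For such a solution $q\ge0$, $q\not\equiv0$ and
\begin{equation}\label{q}
 q''=-bq,\qquad\text{where }\ |b-3u_1^2+z|\le2\eta(1+|u_1|).
\end{equation}
Hence $q>0$ on $(0,L)$ and $q'(0)>0>q'(L)$. Sturm's comparison theorem shows:
\begin{itemize}
\item[(S)] If $b\ge m>0$ on a subinterval, then its length is at most $\pi/\sqrt m$. Moreover, $b\le0$ cannot hold on all of $[0,L]$.
\end{itemize}
We write $s(y)=\sqrt2\sech y$.

\begin{lem}\label{bounds}
On $\cM_1(\eps,L)$ we have $z\ge-C$ and $\|u\|_\infty^2\le C(1+|z|)$. As $z\to\infty$, the distance in $L^\infty$ from $u/\sqrt z$ to the nearest of the three functions
$$
 -s(\sqrt z(L-x)),\qquad s(\sqrt zx),\qquad s(\sqrt zx)-s(\sqrt z(L-x))
$$
tends to zero, uniformly in $u$, $\eps$ and $L$.
\end{lem}

\begin{proof}
Since $b\ge2u_1^2-z-3$, the bound on $z$ follows from (S). The value $m=\|u_1\|_\infty$ is attained at an endpoint, say at $0$. If $m^2/(1+|z|)\to\infty$ along a sequence, then a subsequence of $u(y/m)/m$ converges to a real monotone solution of $w''+w^3=0$ on $[0,\infty)$ with $|w(0)|=1$. No such solution exists.

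Now let $z\to\infty$. Along a subsequence, $u(y/\sqrt z)/\sqrt z$ and $u(L-y/\sqrt z)/\sqrt z$ converge locally to real, bounded, monotone Neumann solutions of $v''-v+v^3=0$ on $[0,\infty)$. By (S) these do not tend to $\pm1$. So the first limit is $0$ or $s$, and the second is $0$ or $-s$. As $u_1$ is monotone, the approximation is uniform. If both limits were zero, then $b<0$ on $[0,L]$, contradicting (S).
\end{proof}

For the rest of this section we fix $Z>0$. A sequence $(u_n,z_n)\in\cM_{\eta_n}(\eps_n,L_n)$ is called \emph{admissible} if $z_n\le Z$ and $\eps_n,\eta_n\to0$. We use the weighted norms
$$
 \|y\|_x=\max_{\xi\in[0,L_n]}e^{-\beta|\xi-x|}|y(\xi)|\qquad(x\in[0,L_n]).
$$

\begin{lem}\label{limits}
Every admissible sequence has a subsequence with $z_n\to z$ for which one of the following holds.
\begin{itemize}
\item[(I)] $L_n\to L<\infty$, and $u_n$ converges to a nonincreasing Neumann solution $U$ of \eqref{real}. If $U\equiv c$ is constant, then $(\pi/L)^2=2c^2+1/c$.
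\item[(II)] $L_n\to\infty$, and $u_n(x)-U^0(x)-U^1(L_n-x)+e\to0$ uniformly. Here $e<0$ is a constant solution of \eqref{real} with $3e^2\le z$, and $U^0,U^1$ are monotone Neumann solutions of \eqref{real} on $[0,\infty)$ which tend to $e$.
\end{itemize}
Let $\beta>0$, with $\beta^2<z-e^2$ in case {\rm(II)}. Then for large $n$, all $x\in[0,L_n]$ and all $y\in C^2[0,L_n]$ with $y'(0)=y'(L_n)=0$,
\begin{equation}\label{weighted}
 \|y\|_x+\|y'\|_x\le C\,\|y''-(z_n-u_{n,1}^2)y\|_x .
\end{equation}
\end{lem}

\begin{proof}
Lemma~\ref{bounds} provides local compactness. Suppose that $L_n\to L$ and $U\equiv c$. Then $z=c^2-1/c$, and $q_n/\|q_n\|_\infty$ converges to a positive Dirichlet solution of $q''=(z-3c^2)q$. This gives (I). If $L_n\to\infty$, let $U^0,U^1$ be the local limits at the two endpoints. Each tends to a constant solution $e$, and $3e^2\le z$ by (S). The equation $e^3-ze=1$ has at most one such root, and it is negative. The monotonicity of $u_{n,1}$ now gives (II).

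By interpolation it suffices to estimate $\|y\|_x$ in \eqref{weighted}. If this estimate fails, translate a point where the weighted maximum is attained to the origin, and normalize $y$ there. In the limit we get a Neumann solution $\varphi\ne0$ of $\varphi''=(z-U^2)\varphi$ that grows at most like $e^{\beta|\xi|}$. Here $U$ is the limit in (I), or one of $U^0,U^1$, or the constant $e$ on $\R$. In case (II), $\varphi$ is bounded because $\beta^2<z-e^2$. So Lemma~\ref{nondeg} shows that $U$ is constant. This is impossible in case (II), as $z-e^2>0$. In case (I) it is impossible as well, since $c^2-z=1/c$ is nonzero and smaller than $(\pi/L)^2$.
\end{proof}

We now show that solutions cannot leave the cone.

\begin{prop}\label{cone}
There are $\eta\in(0,1)$ and $C>0$ such that $|u_2|\le C\eps$ and $|p_2|\le C\eps q$ whenever $0\le\eps\le\eta$, $(u,z)\in\cM_\eta(\eps,L)$ and $z\le Z$.
\end{prop}

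\begin{proof}
Otherwise there is an admissible sequence with $\|u_{n,2}\|_\infty+\rho_n>n\eps_n$, where $\rho_n=\sup|p_{n,2}|/q_n$. We pass to a subsequence as in Lemma~\ref{limits}. From
$$
 u_2''-(z-u_1^2)u_2=-u_2^3-\eps u_1
$$
and \eqref{weighted} we get $\|u_{n,2}\|_\infty\le C\eps_n$. Hence $\rho_n>0$ and $\eps_n/\rho_n\to0$.

Choose $x_n\in(0,L_n)$ and a sign such that $\pm p_{n,2}(x_n)\ge(1-\frac1n)\rho_nq_n(x_n)$. Put $m_n=q_n(x_n)+|q_n'(x_n)|$. By \eqref{lin}, along a subsequence,
$$
 \frac{q_n(x_n+\cdot)}{m_n}\to\hat q\not\equiv0,\qquad\frac{\pm p_{n,2}(x_n+\cdot)}{\rho_nm_n}\to\hat y\qquad\text{in }C^1_{loc}
$$
on a limiting interval. We have $|\hat y|\le\hat q$, $\hat q''=(z-3U^2)\hat q$ and $\hat y''=(z-U^2)\hat y$, where $U$ solves \eqref{real}. So $W=\hat q-\hat y\ge0$ satisfies
$$
 W''-(z-U^2)W=-2U^2\hat q\le0,\qquad W(0)=0 .
$$
Moreover $W'(0)=0$. Indeed, if $\hat q(0)>0$, then $0$ is an interior minimum of $W$. If $\hat q(0)=0$, then $0$ is an endpoint, and the claim follows from the choice of $x_n$ and the mean value theorem. Hopf's lemma gives $W\equiv0$. Hence $U\equiv0$, which contradicts \eqref{real}.
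\end{proof}

We fix this $\eta$, take $\eps\le\eps_0$ with $C\eps_0\le\eta/2$, and set
$$
 \cM:=\cM_\eta(\eps,L)\cap\{z\le Z\}.
$$
The number $\eps_0$ will be decreased several times. Since $q>0$ in $(0,L)$ and $q'(0)>0>q'(L)$, Proposition~\ref{cone} implies:
\begin{itemize}
\item[(O)] $\cM$ is open and closed in the set of nonconstant solutions with $z\le Z$, in the topology of $C^2\times\R$. This remains true if $\eps\in[0,\eps_0]$ is included among the variables.
\end{itemize}
The real part of \eqref{eq} at $x=0$ gives
\begin{equation}\label{sign}
 \big(|u(0)|^2-z\big)u_1(0)=1+\eps u_2(0)+q'(0)\ge\tfrac12\qquad\text{on }\overline{\cM}.
\end{equation}
So $u_1(0)$ is bounded away from zero on $\overline\cM$.

\medskip

Next we study $\cM$ near the constants. For $c$ in a compact subset of $\R\setminus\{0\}$ and small $\eps$, there is a unique constant solution $(u_c,z_c)$ near $(c,c^2-1/c)$ with $\Real u_c=c$. It lies on $\cT^\pm$ if $\pm c>0$. At this point \eqref{lin} reads $p''=-Bp$, with a matrix $B$ that is $O(\eps)$-close to $\mathrm{diag}(2c^2+1/c,\,1/c)$. Its larger eigenvalue is
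$$
 \lambda_\eps(c)=\eps\Lambda^\pm(|u_c|^2/\eps),\qquad\lambda_0(c)=2c^2+1/c .
$$
By \eqref{mu} there are $c_\eps\to c_*:=4^{-1/3}$ with $\lambda_\eps(c_\eps)=\eps\mu(f)$.

\begin{lem}\label{ends}
Let $0<\eps\le\eps_0$. The set $\overline\cM$ is compact, and $\overline\cM\setminus\cM$ consists of finitely many constants $(u_c,z_c)$, all with $\lambda_\eps(c)=\kappa^2$.
\end{lem}

\begin{proof}
Compactness follows from Lemma~\ref{bounds}. By (O), \eqref{sign} and Proposition~\ref{cone}, a point of $\overline\cM\setminus\cM$ is a constant $(u_c,z_c)$ with $c$ in a fixed compact subset of $\R\setminus\{0\}$. Along a sequence in $\cM$ converging to it, the normalized derivatives converge to a Dirichlet solution $p\neq0$ of $p''=-Bp$ with $|p_2|\le-C\eps p_1$. So $\int_0^Lp\sin(\kappa x)\,dx$ is an almost real eigenvector of $B$ with eigenvalue $\kappa^2$. Hence $\kappa^2=\lambda_\eps(c)$. Finally, $\lambda_\eps$ is analytic and nowhere locally constant.
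\end{proof}

Let $F'$ denote the derivative of $F$ with respect to $(u,z)$. It is a Fredholm operator of index one.

\begin{lem}\label{local}
Let $c_0\ne0$ and $\kappa_0^2:=\lambda_0(c_0)>0$, and rescale $[0,L]$ to $[0,\pi]$. The nonconstant solutions $(u,z,\kappa^2,\eps)$ near $(c_0,c_0^2-1/c_0,\kappa_0^2,0)$ are analytically parametrized by $(c,A,\eps)$, where $c=c(u)$ and $A=A(u)\ne0$. They satisfy $\kappa^2=K(c,A^2,\eps)$ with an analytic function $K$ such that $K(c,0,\eps)=\lambda_\eps(c)$ and $\partial_2K<0$. At all these solutions $F'$ is surjective.
\end{lem}

\begin{proof}
Insert $u=u_c+Aw$, $z=z_c+A\delta$ with $w_1(0)=1=-w_1(\pi)$, and divide the equation by $A$. At $(c,A,\eps)=(c_0,0,0)$ we obtain
$$
 \kappa^2w_1''+\kappa_0^2w_1=\delta c_0,\qquad\kappa^2w_2''+w_2/c_0=0,
$$
which is solved by $(w,\delta,\kappa^2)=(\cos x,0,\kappa_0^2)$. For $\kappa=\kappa_0$, the Neumann solutions of this system are $w_2=0$, $w_1=\delta c_0/\kappa_0^2+\alpha\cos x$ with $\alpha\in\R$. Also, $\cos x$ is not in the range of $\partial_x^2+1$. Hence the linearization with respect to $(w,\delta,\kappa^2)$, including the two side conditions, is injective and therefore invertible. The implicit function theorem provides the family.

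It contains all nearby nonconstant solutions. Indeed, along a sequence of such solutions tending to the base point, the normalized differences $(u-u_{c(u)},z-z_{c(u)})$ accumulate at a nonzero solution $(w,\delta)$ of the above system with $w_1(0)+w_1(\pi)=0$. This is a multiple of $(\cos x,0)$.

By reflection $\kappa^2$ is even in $A$, and testing with $\cos x$ at $A=0$ gives $K(c,0,\eps)=\lambda_\eps(c)$. For $\eps=0$ the solutions are real by uniqueness, and they are monotone. So Lemma~\ref{period}(a) gives $\partial_2K(c_0,0,0)\le-\frac14$. For $A\ne0$, the map $(u,z,\kappa^2)\mapsto(F,c,A)$ has an invertible derivative, and $\partial_AK\ne0$. Hence $\ker F'$ is one-dimensional.
\end{proof}

\begin{prop}\label{regular}
If $\eps_0$ is small enough, the following holds for $0<\eps\le\eps_0$ and all $L\ge L_0$.
\begin{itemize}
\item[(a)] $F'$ is surjective at every point of $\cM$.
\item[(b)] If $\kappa^2\ge\lambda_\eps(c_\eps)$, then $c(u)\ne c_\eps$ on $\cM$.
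\end{itemize}
\end{prop}

\begin{proof}
By Proposition~\ref{cone}, a sequence of counterexamples with $\eps_n\to0$ is admissible. So we may use Lemma~\ref{limits}.

(a) There are Neumann solutions $\psi_n=\psi_{n,1}+i\psi_{n,2}\ne0$ of the transpose of the system \eqref{lin} with $\int\Real(u_n\overline{\psi_n})=0$. In case (I) the limit $U$ is nonconstant by Lemma~\ref{local}. After normalization, $\psi_n$ converges to some $\psi\neq0$ with
$$
 \psi_1''=(z-3U^2)\psi_1,\qquad\psi_2''=(z-U^2)\psi_2,\qquad\textstyle\int U\psi_1=0 .
$$
This contradicts Lemma~\ref{period}(b) and Lemma~\ref{nondeg}. Case (II) is excluded in Appendix~B.

(b) We are in case (I), with $c(U)=c_*$ and $\kappa^2\ge\lambda_0(c_*)$. By Lemma~\ref{period}(a), $U\equiv c_*$. Then Lemma~\ref{local} gives $\kappa_n^2=K(c_{\eps_n},A(u_n)^2,\eps_n)<\lambda_{\eps_n}(c_{\eps_n})$, a contradiction.
\end{proof}

\section{Solitons and their secondary bifurcation}\label{s:sol}

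For large $z$ put $v=u/\sqrt z$. Then \eqref{eq} becomes
\begin{equation}\label{v}
 \mathcal N(v):=z^{-1}v''-v+|v|^2v=h(1-i\sigma v),\qquad h=z^{-3/2},\quad\sigma=\eps\sqrt z .
\end{equation}
In the original variables $h=f\zeta^{-3/2}$ and $\sigma=\sqrt\zeta/f$. We only consider $0\le\sigma\le2$, and we set $\sigma_*=\pi/\sqrt8$.

Fix a smooth cut-off function $\chi$ with $\chi=1$ on $[0,\frac14]$ and $\chi=0$ on $[\frac13,\infty)$. Let $S_0(x)=\chi(x/L)s(\sqrt zx)$ and $S_1=\tau S_0$. For $\emptyset\neq J\subset\{0,1\}$ and $\theta\in(\R/2\pi\mathbb Z)^J$ define
$$
 V_\theta=\sum_{j\in J}e^{i\theta_j}S_j,\qquad Y_j=ie^{i\theta_j}S_j,\qquad\langle v,w\rangle=\sqrt z\int_0^L\Real(v\overline w)\,dx .
$$
In this section $O(h)$ stands for a function which is bounded by $Ch$ together with its derivatives $\partial_\theta^\alpha(z\partial_z)^m$ up to order four. Since $L\sqrt z\ge L_0h^{-1/3}$, all errors caused by the cut-off are $O(h^2)$, both in $L^\infty$ and in the norm $\sqrt z\,\|\cdot\|_{L^1}$.

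\begin{lem}\label{reduction}
There are $Z_0,r_0>0$ and, for $z\ge Z_0$, functions
$$
 w(\theta,z)=O(h),\qquad g_j(\theta,z)=\sin\theta_j+\sigma/\sigma_*+O(h)\quad(j\in J),
$$
analytic in $(\theta,z,\eps)$, with the following property. The solutions of \eqref{v} in the tube $\min_\theta\|v-V_\theta\|_\infty\le r_0$ are precisely the functions $V_\theta+w(\theta,z)$ with $g_j(\theta,z)=0$ for $j\in J$. The parameter $\theta$ is determined by $v$. For $J=\{0,1\}$ we have $g_1(\theta_0,\theta_1,z)=g_0(\theta_1,\theta_0,z)$.
\end{lem}

\begin{proof}
We use the norm $\|w\|_\infty+z^{-1}\|w''\|_\infty$ for Neumann functions and put $\cL_\theta=\mathcal N'(V_\theta)$. This operator is symmetric, and $\cL_\theta Y_j=ie^{i\theta_j}\mathcal N(S_j)$ is a cut-off error. We claim that
$$
 (w,\alpha)\mapsto\Big(\cL_\theta w-\sum_j\alpha_jY_j,\ (\langle w,Y_j\rangle)_{j\in J}\Big)
$$
has a uniformly bounded inverse for large $z$. It is Fredholm of index zero, so we only need an a priori bound. Suppose that $z\to\infty$, $\|w\|_\infty+|\alpha|=1$, and that the images tend to zero. Testing with $Y_j$ gives $\alpha\to0$. By the maximum principle, $|w|$ attains its maximum at distance $O(z^{-1/2})$ from the centre of a soliton. After rescaling and rotating, we obtain a bounded even solution $\hat w\ne0$ of
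$$
 \hat w_1''-\hat w_1+3s^2\hat w_1=0,\qquad\hat w_2''-\hat w_2+s^2\hat w_2=0,\qquad\textstyle\int s\hat w_2=0 .
$$
The bounded solutions of these two equations are the multiples of $s'$ and of $s$, respectively. So $\hat w=0$, which proves the claim.

By the contraction principle, the problem
$$
 \mathcal N(V_\theta+w)-h\big(1-i\sigma(V_\theta+w)\big)=\sum_j\alpha_jY_j,\qquad\langle w,Y_j\rangle=0,
$$
has exactly one solution with $\|w\|_\infty$ below a fixed small number, and it is of size $Ch$. The operators $\partial_\theta$ and $z\partial_z$ preserve the uniform bounds on all data. So differentiating the problem gives $w=O(h)$. Testing with $Y_j$, and using $\int_0^\infty s=\pi/\sqrt2$ and $\int_0^\infty s^2=2$, we find
$$
 \alpha_j\langle S_j,S_j\rangle=h\Big(\frac\pi{\sqrt2}\sin\theta_j+2\sigma+O(h)\Big)=:\frac{\pi h}{\sqrt2}\,g_j .
$$
Finally, let $v$ lie in the tube and put $\theta_j=\arg\int_0^LvS_j\,dx$. Then $w=v-V_\theta$ satisfies the orthogonality conditions and $\|w\|_\infty\le Cr_0$. This proves the characterization for small $r_0$. The symmetry follows from uniqueness.
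\end{proof}

\begin{prop}\label{arcs}
Let $Z>Z_0$ be large, and let $\eps>0$ be small, depending on $Z$. Consider the solutions with $z\ge Z$ and $\sigma\le2$ in the tubes of Lemma~\ref{reduction}.
\begin{itemize}
\item[(a)] For $J=\{0\}$ they form an analytic arc $\mathcal B$. It has exactly one turning point, where $\sigma=\sigma_*+O(h)$. Its endpoints lie at $z=Z$, with $\theta_0\approx0$ and $\theta_0\approx-\pi$.
\item[(b)] For $J=\{0,1\}$ they form two analytic arcs: the arc $\mathcal D$ of solutions with $\theta_0=\theta_1$, and a $\tau$-invariant arc $\mathcal A$. The endpoints of $\mathcal A$ lie at $z=Z$, with $\theta\approx(0,-\pi)$ and $\theta\approx(-\pi,0)$. The arcs meet in exactly one point. There they cross transversally, $\sigma=\sigma_*+O(h)$, and $z$ has a nondegenerate maximum on $\mathcal A$.
\end{itemize}
Here $\approx$ means equality up to $C(h+\sigma)$. Near each endpoint the solution set is an analytic graph over $z$, and the endpoints depend continuously on $\eps$, including $\eps=0$.
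\end{prop}

\begin{proof}
Write $\theta_j=t_j-\pi/2$, so that $g_j=\sigma/\sigma_*-\cos t_j+O(h)$. All zeros have $|t_j|<2$ modulo $2\pi$. Consider first any analytic function
\begin{equation}\label{G}
 G(t,z)=\sigma/\sigma_*-\cos t+O(h),\qquad|t|\le2 .
\end{equation}
We have $G_{tt}>0$ for $|t|\le1$, $tG_t>0$ for $1\le|t|\le2$, and $G(\pm2,z)>0$. The minimum $\gamma(z)=\min_tG(t,z)$ satisfies
$$
 \gamma=\sigma/\sigma_*-1+O(h),\qquad z\gamma'=\sigma/(2\sigma_*)+O(h).
$$
It is negative at $z=Z$, positive at $\sigma=2$, and $\gamma'>0$ at each zero. So $\gamma$ has exactly one zero. Therefore $\{G=0\}$ is an analytic arc with one turning point, which is nondegenerate and has $\sigma=\sigma_*+O(h)$. Its endpoints are simple zeros of $G(\cdot,Z)$ with $t\approx\pm\pi/2$. This proves (a).

For (b) put $t_0=m+t$ and $t_1=m-t$, where $|m|,|t|\le2$. By symmetry $g_0-g_1$ is odd in $t$, and hence
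$$
 g_0-g_1=2\sin t\,\big(\sin m+O(h)\big).
$$
Here the remainder is analytic and even in $t$; one derivative is lost in its estimate, which is harmless. So $g_0=g_1$ holds exactly if $t=0$ or $m=m(t,z)$, where $m(t,z)=O(h)$ is even in $t$. On $\{t=0\}$ the function $g_0$ is of the form \eqref{G} in the variable $m$. This gives $\mathcal D$. On $\{m=m(t,z)\}$ the function $\frac12(g_0+g_1)$ is of the form \eqref{G} and even in $t$. This gives $\mathcal A$, whose turning point lies at $t=0$. It is the only common point of the two arcs. The tangent of $\mathcal A$ there is $\partial_t$, whereas $\mathcal D\subset\{t=0\}$.
\end{proof}

We add an observation about periods. Suppose that the even, $2L$-periodic extension of a solution in one of the tubes has period $2L/m$. If $m\ge3$, then the value at the centre of a soliton is attained again in $[L/3,2L/3]$, where $|v|\le r_0$. This is impossible. If $m=2$, then $\tau v=v$. Hence:
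\begin{itemize}
\item[(P)] All solutions in the tubes have minimal period $2L$, except for those with $J=\{0,1\}$ and $\theta_0=\theta_1$, which satisfy $\tau v=v$.
\end{itemize}

\section{Proof of Theorem~\ref{main}}\label{s:proof}

We first choose $Z$ so large that Proposition~\ref{arcs} applies and that the distance in Lemma~\ref{bounds} is much smaller than $r_0$ at $z=Z$. Then we choose $\eta$ and $\eps_0$ for this $Z$ as in Section~\ref{s:real}. Let $0<\eps\le\eps_0$ with $\eps_0$ small, that is, $f\ge f_0$.

\subsection*{Matching at $z=Z$}
Let $E_1,E_2,E_3$ be the solutions at $z=Z$ for which $v$ is close to $-S_1$, $S_0$ and $S_0-S_1$, respectively. Thus $\tau E_1$ and $E_2$ are the endpoints of $\mathcal B$, and $E_3$ and $\tau E_3$ are those of $\mathcal A$. We claim that
\begin{equation}\label{match}
 \cM\cap\{z=Z\}=\{E_1,E_2,E_3\}.
\end{equation}
The inclusion ``$\subset$'' follows from Lemma~\ref{bounds} and Proposition~\ref{arcs}. For the converse, let $\eps$ decrease to zero. At $\eps=0$ the equation is invariant under complex conjugation, so $E_j$ is real by local uniqueness. By (P) it has minimal period $2L$. As it solves \eqref{real}, it is monotone on $[0,L]$, and by its shape it is decreasing. So $E_j\in\cM$ for $\eps=0$, and (O) gives $E_j\in\cM$ for all $\eps\le\eps_0$.

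At $E_1$ we have $|u(0)|^2<Z$, so $u_1(0)<0$ by \eqref{sign}. At $E_2$ and $E_3$ we have $u_1(0)>0$. Moreover, $c(E_2)\ge\sqrt Z/2$ and $|c(E_3)|\le C\sqrt Z(h+\sigma)=C(1/Z+\eps Z)$. With our choice of constants this gives
\begin{equation}\label{sep}
 c(E_3)<c_\eps<c(E_2).
\end{equation}

\subsection*{The components of $\cM$}
By (O), Proposition~\ref{regular}(a) and \eqref{match}, $\cM$ is a one-dimensional analytic manifold with boundary $\{E_1,E_2,E_3\}$. Let $\mathcal C_j$ be the component of $E_j$. Either it is a compact arc joining $E_j$ to another boundary point, or it is a half-open arc. In the second case the limit set of its open end is connected. By Lemma~\ref{ends} it is then a single constant $(u_c,z_c)$ with $\lambda_\eps(c)=\kappa^2$. The sign of $u_1(0)$ is constant on $\overline{\mathcal C_j}$. We conclude:
\begin{itemize}
\item $\mathcal C_1$ contains neither $E_2$ nor $E_3$. So it converges to a constant on $\cT^-$ with $\Lambda^-=dk^2$, that is, to $b_k$.
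\item If $dk^2<\mu(f)$, there is no constant with $c>0$ and $\lambda_\eps(c)=\kappa^2$. So $\mathcal C_2=\mathcal C_3$ is an arc from $E_2$ to $E_3$.
\item If $dk^2\ge\mu(f)$, then $\mathcal C_2\ne\mathcal C_3$ by Proposition~\ref{regular}(b) and \eqref{sep}. So $\mathcal C_2$ converges to a constant on $\cT^+$.
\end{itemize}

\subsection*{The primary branch}
Let $\mathcal A^+$ be the part of $\mathcal A$ between $E_3$ and the crossing point $w_k$, with $w_k$ removed. Define $B_k=\mathcal B$ and
$$
 \Gamma_k=\begin{cases}\tau\mathcal C_1\cup\mathcal B\cup\mathcal C_2&\text{if }dk^2\ge\mu(f),\\[2pt]
 \tau\mathcal C_1\cup\mathcal B\cup\mathcal C_2\cup\mathcal A^+&\text{if }dk^2<\mu(f).\end{cases}
$$
Consecutive pieces meet in $\tau E_1$, $E_2$ and $E_3$, and otherwise the pieces are disjoint. Near each of its points, $\Gamma_k$ is an analytic curve and coincides with the full solution set. Its elements have minimal period $2L$, by monotonicity or by (P), whereas its two ends do not. So $\Gamma_k$ is an embedded analytic open arc and a connected component of $\Sigma_k$. Statement (iii) has just been shown.

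At $b_k$ the matrix $B$ has the simple eigenvalue $\kappa^2$, and its other eigenvalue is negative. So the kernel of $F_u$ is one-dimensional. The transversality condition holds because $(\Lambda^-)'>0$. By the Crandall-Rabinowitz Theorem \cite{CR}, the nonconstant solutions near $b_k$ form two half-branches. These must be $\tau\mathcal C_1$ and $\mathcal C_1$, which proves (i).

Statement (ii) follows from Lemma~\ref{reduction} and Proposition~\ref{arcs}(a), with $r=r_0/2$. Indeed, $\zeta=\sigma^2f^2$ and $h=f^{-2}\sigma^{-3}$, so $\sigma=\sigma_*+O(h)$ means that $\zeta=\pi^2f^2/8+O(1)$.

Finally let $dk^2<\mu(f)$. Then $L/2\ge L_0$. By (P), the elements of $\mathcal D$ restrict to Neumann solutions on $[0,L/2]$. These lie in the tube with $J=\{0\}$ for that interval, so $\mathcal D\subset B_{2k}$. Conversely, the elements of $B_{2k}$ extend by reflection to elements of $\mathcal D$. So (iv) follows from Proposition~\ref{arcs}(b). \qed

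\section{Appendix A: Proof of Lemma~\ref{nondeg}}

Let $\varphi\ne0$ be a bounded Neumann solution. On the half-line it decays exponentially together with $\varphi'$. The function $W=\varphi U'-\varphi'U$ vanishes at both ends of the interval, and $W'=\varphi$ by \eqref{real}. So $\int\varphi=0$, and $\varphi$ changes sign.

For $q=|U'|$ we have $(\varphi'q-\varphi q')'=2U^2\varphi q$. Integrating this identity shows that $\varphi$ cannot keep one sign between two zeros, nor between a zero and $+\infty$. This settles the case of the half-line. On $[0,L]$ it shows that $\varphi$ has exactly one zero. We may assume that $U$ is decreasing and $\varphi(0)>0>\varphi(L)$. Then $W>0$ on $(0,L)$.

Integrating the equation for $\varphi$ gives $\int U^2\varphi=z\int\varphi=0$, that is,
\begin{equation}\label{moment}
 \int_0^LUU'W\,dx=0 .
\end{equation}
Hence $U$ changes sign. Write $U(0)=m_0>0$ and $U(L)=-m_1<0$. With $Q$ from the proof of Lemma~\ref{period} we have $Q(0)>0$ and $Q(\xi)=Q(-\xi)+4\xi$. In particular $m_0>m_1$. Put
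$$
 \alpha_0=\varphi(0)/U(0)>0,\qquad\alpha_1=\varphi(L)/U(L)>0 .
$$
Since $(\varphi/U)'=-W/U^2\le0$, we have
\begin{equation}\label{ratio}
 \varphi/U\le\alpha_0\ \text{ where }U>0,\qquad\varphi/U\ge\alpha_1\ \text{ where }U<0 .
\end{equation}
To compare $\alpha_0$ and $\alpha_1$, consider
$$
 H=\varphi'U'-\varphi\big(1+zU-\tfrac12U^3\big).
$$
Differentiation gives $H'=\frac12U^2W\ge0$. At both endpoints $U'=0$ and $Q(U)=0$, so there $H=(\varphi/U)(Q(0)+U)$. Therefore
$$
 \alpha_1\big(Q(0)-m_1\big)\ge\alpha_0\big(Q(0)+m_0\big),
$$
and this implies $\alpha_1>\alpha_0$.

Now regard $W$ and $\varphi$ as functions of $U\in[-m_1,m_0]$, so that $dW/dU=-\varphi/\sqrt Q$. For $0<\xi<m_1$ we obtain from \eqref{ratio}
$$
 \frac d{d\xi}\big(W(\xi)-W(-\xi)\big)=-\frac{\varphi(\xi)}{\sqrt{Q(\xi)}}-\frac{\varphi(-\xi)}{\sqrt{Q(-\xi)}}\ge-\frac{\alpha_0\xi}{\sqrt{Q(\xi)}}+\frac{\alpha_1\xi}{\sqrt{Q(-\xi)}}>0 .
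$$
So $W(\xi)>W(-\xi)$. Together with $m_0>m_1$ this gives $\int_{-m_1}^{m_0}\xi W(\xi)\,d\xi>0$, which contradicts \eqref{moment}. \qed

\section{Appendix B: On the regularity of the branches for long periods}

We complete the proof of Proposition~\ref{regular}(a). Consider an admissible sequence in case (II) of Lemma~\ref{limits}. We omit the index $n$, except that we write $z_\infty=\lim z_n$. All terms $o(1)$ are uniform in $x$. Assume that $\psi\ne0$ is a Neumann solution of
\begin{align*}
 \psi_1''&=(z-3u_1^2-u_2^2)\psi_1-(\eps+2u_1u_2)\psi_2,\\
 \psi_2''&=(z-u_1^2-3u_2^2)\psi_2+(\eps-2u_1u_2)\psi_1
\end{align*}
with $\int_0^L\Real(u\overline\psi)=0$. Put $N_j=|\psi_j|+|\psi_j'|$. We use the following consequence of Gronwall's inequality and Taylor's formula.
\begin{itemize}
\item[(H)] Let $|y''|\le C(|y|+|y'|)$. Then $|y|+|y'|$ varies by a bounded factor on intervals of length one. If $y$ has no zero in $(x-\delta,x+\delta)$, then $|y'(x)|\le C_\delta|y(x)|$.
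\end{itemize}

\subsection*{Step 1: $N_2\le o(1)N_1$ pointwise}
Choose $0<\beta_1<\beta$ with $z_\infty-3e^2<\beta_1^2<\beta^2<z_\infty-e^2$, and put $P_j=\|\psi_j\|_x+\|\psi_j'\|_x$. The second equation and \eqref{weighted} give $P_2\le o(1)(P_1+P_2)$. Outside two intervals of bounded length we have $|z-3u_1^2|\le\beta_1^2$. So Gronwall's inequality for $\beta_1|\psi_1|+|\psi_1'|$, started at $x$, gives $P_1\le CN_1(x)+o(1)(P_1+P_2)$. Hence $N_2(x)\le P_2\le o(1)N_1(x)$.

In particular, $N_1>0$ everywhere, and (H) applies to the even periodic extension of $\psi_1$. So the zeros of $\psi_1$ are simple, and their distance from the endpoints is at least some fixed $\delta_0>0$.

\subsection*{Step 2: $\psi_1$ has at most one zero}
Since $\psi$ solves the transpose of \eqref{lin}, the quantity $\Real(\overline{\psi}\,'p-\overline\psi p')$ is constant. We have $|p_2|\le q$ and $|p_2''|\le Cq$. So (H), applied to $q$, gives $|p_2'|\le Cq$ on $[\delta_0,L-\delta_0]$. At a zero of $\psi_1$ the constant therefore equals $-(1+o(1))\psi_1'q$. Thus $\psi_1'$ has the same sign at all zeros, which proves the claim.

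\subsection*{Step 3: $U^0$ and $U^1$ are constant}
Suppose that $U^0$ is not constant; the other case is symmetric. Normalize $\psi_1(0)=1$. Then $\psi_1$ converges locally to the solution of $\Psi''=(z_\infty-3(U^0)^2)\Psi$ with $\Psi(0)=1$, $\Psi'(0)=0$. For $\hat q=-(U^0)'>0$ we have
$$
 \Psi'\hat q-\Psi\hat q'=-\hat q'(0)<0,\qquad\hat q,\hat q'\to0\quad(x\to\infty).
$$
So $\Psi/\hat q\to-\infty$ and $|\Psi|+|\Psi'|\to\infty$. In particular $\Psi$ has a simple zero, and $\psi_1$ has a zero close to it. If $U^1$ were nonconstant too, there would be a second zero at bounded distance from $L$, contradicting Step 2. So $U^1\equiv e$.

Hence there is a fixed $x_0$ such that $u_1\le e/2<0$ on $[x_0,L]$ and $\psi_1\ne0$ on $[x_0-1,L]$. By (H), $N_1\le C|\psi_1|$ on $[x_0,L]$, and $\int_{x_0}^L|\psi_1|\to\infty$ by Fatou's lemma. With Step 1 we get
$$
 \Big|\int_0^L\Real(u\overline\psi)\Big|\ge\Big(\frac{|e|}2-o(1)\Big)\int_{x_0}^L|\psi_1|-C\to\infty,
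$$
a contradiction.

\subsection*{Step 4: Conclusion}
Now $u\to e$ uniformly. If $\psi_1$ has no zero, then $N_1\le C|\psi_1|$, and
$\int\Real(u\overline\psi)=(e+o(1))\int\psi_1\ne0$. So $\psi_1$ has exactly one zero $x_*$.

The function $\psi$ is orthogonal to $u$ and to the range of $F_u$. This range contains $F_u[iu]=i$ and $F_u[1]=i\eps-z+2|u|^2+u^2$. So for all $\alpha,\alpha'\in\R$ the function $\psi$ is orthogonal to
$$
 \Phi:=i\eps-z+2|u|^2+u^2+\alpha u+i\alpha' .
$$
Choose $\alpha,\alpha'$ such that $\Phi(x_*)=0$. Then $\alpha\to(z_\infty-3e^2)/e$. Since $|p_2|\le o(1)q$, we have $\Phi'=(\nu+o(1))p_1$ with $\nu=(z_\infty+3e^2)/e\ne0$. As $p_1$ has one sign, it follows that $\Phi=(\nu+o(1))\omega$, where $\omega=u_1-u_1(x_*)$. Consequently,
\begin{equation}\label{last}
 0=\int_0^L\Real(\Phi\overline\psi)=\nu\int_0^L\omega\psi_1+o(1)\int_0^L|\omega|N_1 .
\end{equation}
The product $\omega\psi_1$ has one sign. Fix a small $\delta<\delta_0/2$. For $|x-x_*|\ge\delta$ we have $N_1\le C|\psi_1|$ by (H). For $|x-x_*|\le\delta$, the functions $N_1$, $|\psi_1|$ and $|\omega|$ are comparable to $N_1(x_*)$, $N_1(x_*)|x-x_*|$ and $q(x_*)|x-x_*|$, respectively, again by (H). Hence $0<\int|\omega|N_1\le C\int|\omega\psi_1|$. This contradicts \eqref{last} for large $n$. \qed

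\end{document}
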